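\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hcb}{\mathrm{H}^{2}_{\mathrm{cb}}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Extensions of pro-Lie groups and bounded cohomology}
\author{Claude}
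\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 22E41; Secondary 22E65, 20J06, 54H11}
\keywords{Pro-Lie group, group extension, three-space problem, continuous bounded cohomology, quasimorphism, Hermitian Lie algebra, Polish group}

\begin{abstract}
In this paper, we solve the three-space problem for almost connected pro-Lie groups. We show that the extension theorem of Iwasawa and Gleason fails without local compactness: there is a connected Polish central extension of $\PSL_2(\R)^{\omega}$ by the circle that is not pro-Lie. We prove that an extension of almost connected pro-Lie groups is pro-Lie if and only if an obstruction with values in germs of bounded cohomology classes vanishes, and we compute the space of such germs. We conclude that a connected pro-Lie group $Q$ has a non-pro-Lie extension by an almost connected pro-Lie group $N$ precisely when $Q$ has infinitely many simple factors of Hermitian type and the center of $N$ is not totally disconnected. We also show that every extension of almost connected pro-Lie groups becomes pro-Lie once its multiplication is twisted by a continuous cocycle. In particular, it is homeomorphic to the product of a compact group and a power of $\R$.
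\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine when an extension of one almost connected pro-Lie group by another is again pro-Lie. A topological group is \emph{pro-Lie} if it is a projective limit of finite-dimensional Lie groups, and \emph{almost connected} if its quotient by the identity component is compact. Almost connected pro-Lie groups include the almost connected locally compact groups and all their products. Hofmann and Morris have shown that much of Lie theory carries over to them \cite{HM07,HM11}.

The question whether approximability by Lie groups passes to extensions goes back to the work on Hilbert's fifth problem. For connected locally compact groups, a positive answer is given by the extension theorem of Iwasawa \cite{Iwa49} and Gleason \cite{Gle51}. This was later absorbed by Yamabe's theorem that all almost connected locally compact groups are pro-Lie \cite{Yam53}. Some hypothesis on the components is needed both for the quotient and for the kernel, as neither $\T^{\Z}\rtimes\Z$ nor $(\Z/3\Z)^{(\omega)}\rtimes\{\pm1\}^{\omega}$ is pro-Lie; see \cite{HLM82} for positive results on compactly generated locally compact groups. Outside the locally compact setting Yamabe's theorem is not available, and one is left with the following \emph{three-space problem}. Suppose that $N$ is a closed normal subgroup of a topological group $G$, and that $N$ and $Q=G/N$ are almost connected pro-Lie groups. Is $G$ pro-Lie?

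The case when $N$ is compact was studied by Leiderman and Tkachenko \cite[Section 4]{LT16}. They proved that $G$ then shares several topological properties with almost connected pro-Lie groups, such as being $\R$-factorizable and $\omega$-cellular. They also proved that $G$ is almost connected provided that it is pro-Lie, and their work leaves open whether this proviso is automatic. For \emph{abelian Polish} groups $G$, Casarosa, Codenotti, and Lupini gave a positive answer, with no hypothesis on components \cite[Section 3.3]{CCL24}. They observe that the cocycle of a continuous section becomes a bounded real cocycle on a small subgroup, and remove it using the vanishing of bounded cohomology for amenable groups. We use this technique in Section \ref{Subsection:obstruction}.

We show that the problem has a negative answer, already when $G$ is connected and Polish and $N$ is a central circle. The example is an extension of $\PSL_2(\R)^{\omega}$, obtained by adding up the bounded Euler classes of the factors with summable weights (Theorem \ref{Theorem:example}). All its continuous unitary representations are trivial on the circle. As a consequence, the class of isometry groups of locally compact Polish metric spaces, described by Gao and Kechris \cite{GK03}, is not closed under extensions.

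Our main results say that this construction is the only source of counterexamples. With a pro-Lie group $Q$ we associate the space $\cH(Q)$ of \emph{germs at the identity} of continuous bounded cohomology classes of degree $2$. With an extension $G$ of almost connected pro-Lie groups we associate a linear map from the dual of the Lie algebra of $N$ to $\cH(Q)$, and we prove that $G$ is pro-Lie if and only if this map is zero (Theorem \ref{Theorem:obstruction}). We deduce that all extensions of $Q$ by almost connected pro-Lie groups are pro-Lie if and only if $\Hcb(Q',\R)$ is finite-dimensional for every open subgroup $Q'$ of $Q$ (Theorem \ref{Theorem:quotients}). When $Q$ is connected we obtain the answer for each kernel separately: there is a non-pro-Lie extension of $Q$ by $N$ if and only if $Q$ has infinitely many simple factors of Hermitian type and the center of $N$ is not totally disconnected (Theorem \ref{Theorem:pairs}). For instance, the extension theorem holds over $\mathrm{SL}_3(\R)^{\omega}$ and fails over $\mathrm{SL}_2(\R)^{\omega}$. No metrizability is assumed in these results.

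To obtain these criteria we compute $\Hcb(Q,\R)$ for every almost connected pro-Lie group $Q$. When $Q$ is connected, it is the $\ell^1$-space on the set of Hermitian simple factors of $Q$. This extends from the locally compact case results of Burger and Monod \cite{BM99,BM02}.

Finally, we show that the \emph{topological} structure theorem of Hofmann and Morris does pass to extensions. Every extension of almost connected pro-Lie groups can be made pro-Lie by twisting its multiplication with a continuous cocycle, without changing the topology. It is therefore homeomorphic to the product of a compact group and a power of $\R$ (Theorem \ref{Theorem:twist}).

There are three further sections. Section \ref{Section:background} collects what we need on pro-Lie groups, extensions, and bounded cocycles. In Section \ref{Section:cohomology} we compute the second continuous bounded cohomology of almost connected pro-Lie groups and its germs. Section \ref{Section:extensions} contains the counterexample, the obstruction, and the solution of the three-space problem.

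\section{Topological group background}\label{Section:background}

\subsection{Pro-Lie groups}

All topological groups are Hausdorff, and all Lie groups are real and finite-dimensional. We write $G_0$ for the identity component of $G$ and $Z(G)$ for its center. We denote by $\cN(G)$ the set of closed normal subgroups $K$ of $G$ such that $G/K$ is a Lie group. A closed normal subgroup containing an element of $\cN(G)$ belongs to $\cN(G)$. As Lie groups have no small subgroups, for each $K\in\cN(G)$ there is an identity neighborhood $W$ in $G$ such that every subgroup contained in $W$ is contained in $K$.

The group $G$ is \emph{pro-Lie} if it is complete and each identity neighborhood contains an element of $\cN(G)$. This is equivalent to being a projective limit of Lie groups \cite{HM07,Glo07}. By the above remarks, $\cN(G)$ is then closed under finite intersections. The next proposition summarizes the results of \cite[Chapters 3, 4, and 7]{HM07} that we use.

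\begin{proposition}\label{Proposition:HM}
Let $G$ be a pro-Lie group.
\begin{enumerate}
\item We have $G\cong\lim_{K\in\cN(G)}G/K$. Closed subgroups of $G$ are pro-Lie. If $H$ is a closed normal subgroup and $G/H$ is complete, then $G/H$ is pro-Lie.

\item The space $\Lie(G)$ of one-parameter subgroups of $G$ is a topological Lie algebra, isomorphic to $\lim_{K}\Lie(G/K)$. Each map $\Lie(G)\to\Lie(G/K)$ is surjective with kernel $\Lie(K)$. The set $\exp\Lie(G)$ generates a dense subgroup of $G_0$.

\item There is a \emph{Levi decomposition} $\Lie(G)=\mathfrak r\rtimes\prod_{i\in I}\mathfrak s_i$. By this we mean a topological semidirect sum in which the $\mathfrak s_i$ are finite-dimensional simple Lie algebras and $\mathfrak r$ is a closed ideal with solvable image in $\Lie(G/K)$ for every $K\in\cN(G)$.
\end{enumerate}
\end{proposition}

By (2), the topological dual $\Lie(G)'$ is the directed union of the spaces $\Lie(G/K)'$, and $\Lie(G)$ is the algebraic dual of $\Lie(G)'$ with the topology of pointwise convergence. It also follows from (2) that, if $K\subseteq M$ are in $\cN(G)$, then $M_0$ maps onto $(M/K)_0$. In particular, $KG_0$ is the preimage of $(G/K)_0$, and it is open.

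We let $I(G)$ be the set of closed ideals $i$ of $\Lie(G)$ such that $\Lie(G)/i$ is finite-dimensional and simple, and call these quotients the \emph{simple factors} of $G$. Each $i\in I(G)$ contains $\Lie(K)$ for some $K\in\cN(G)$, and only finitely many elements of $I(G)$ contain a given $\Lie(K)$. Hence the adjoint action of $G$ on $I(G)$ has finite orbits. In a Levi decomposition, every $i\in I(G)$ contains $\mathfrak r$, and the closed ideals of finite codimension of the product are its cofinite subproducts. We can therefore always take $I=I(G)$, with $\mathfrak s_i\cong\Lie(G)/i$. A simple real Lie algebra is \emph{Hermitian} if it is noncompact and its symmetric space has an invariant complex structure.

\begin{proposition}\label{Proposition:almost-connected}
If all the Lie quotients of a pro-Lie group have finitely many components, then the group is almost connected \cite[Theorem 1]{DH19}. An almost connected pro-Lie group is homeomorphic to $\R^J\times C$ for some set $J$ and some compact group $C$ \cite[Corollary 8.4]{HM11}.
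\end{proposition}

\subsection{Extensions}

An \emph{extension of $Q$ by $N$} is a topological group $G$ containing $N$ as a closed normal subgroup, together with a continuous open surjective homomorphism $\pi:G\to Q$ with kernel $N$.

\begin{lemma}\label{Lemma:extensions}
Let $G$ be an extension of $Q$ by $N$.
\begin{enumerate}
\item If $N$ and $Q$ are complete, then $G$ is complete.
\item If $N$ is a Lie group, then $\pi$ has a continuous section on an identity neighborhood of $Q$.
\item If $N$ and $Q$ are Lie groups, then $G$ is a Lie group.
\item If $N$ and $Q$ are almost connected, then every open subgroup of $G$ has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapter 12]{RD81} for (1), \cite{Gle50} and \cite[Section 4.1]{Pal61} for (2), and \cite{Iwa49,Gle51} for (3). For (4), an open subgroup of an almost connected group has finite index. If $G'$ is open in $G$, then $[G:G']=[Q:\pi(G')][N:N\cap G']$ is thus finite.
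\end{proof}

\subsection{Bounded cocycles}

A \emph{cocycle} on a group $G$ is a function $c:G\times G\to\R$ such that
\[
c(g,h)+c(gh,k)=c(g,hk)+c(h,k).
\]
For $b:G\to\R$ we set $\delta b(g,h)=b(g)+b(h)-b(gh)$. Norms of functions are supremum norms, and $c|_K$ stands for the restriction of $c$ to $K\times K$. For a topological group $G$, the space $\Hcb(G,\R)$ consists of the continuous bounded cocycles modulo those of the form $\delta b$ with $b$ continuous and bounded.

Given a bounded cocycle $c$, let $E_c$ be the group $\R\times G$ with product $(s,g)(t,h)=(s+t+c(g,h),gh)$, and set $\varphi(s,g)=s$. If $x,y\in E_c$ lie over $g,h\in G$, then
\[
\varphi(xy)-\varphi(x)-\varphi(y)=c(g,h).
\]
Thus $\varphi$ is a quasimorphism with defect $\|c\|$. We say that $c$ is \emph{homogeneous} if $c(g^m,g^n)=0$ for all $g\in G$ and $m,n\in\Z$. In this case $\varphi(x^n)=n\varphi(x)$ for all $n\in\Z$, and therefore $\varphi$ is invariant under conjugation and additive on commuting elements \cite[Section 2.2]{Cal09}. In particular, $c$ is invariant under conjugation, and $c(h^{-1},g^{-1})=-c(g,h)$. For discrete groups, the following lemma is due to Bouarich \cite{Bou95}.

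\begin{lemma}\label{Lemma:homogenization}
For every bounded cocycle $c$ there is a unique bounded function $b$ such that $c^{\mathrm h}:=c+\delta b$ is homogeneous. We have $\|c^{\mathrm h}\|\leq4\|c\|$. If $c$ is continuous, then so is $b$.
\end{lemma}

\begin{proof}
The limit $\bar\varphi(x)=\lim_n\varphi(x^n)/n$ exists, it is a homogeneous quasimorphism, and $\|\bar\varphi-\varphi\|\leq\|c\|$ \cite[Section 2.2]{Cal09}. Evaluating this inequality at $x^n$ shows that the convergence is uniform in $x$. We can write $\bar\varphi(s,g)=s-b(g)$, and $b$ is as required. For uniqueness, if $\delta b$ is homogeneous, then $b(g^n)=nb(g)$ for all $n$, which for bounded $b$ forces $b=0$.
\end{proof}

We let $\B(G)$ be the Banach space of continuous bounded homogeneous cocycles on a topological group $G$. By Lemma \ref{Lemma:homogenization}, there is a natural isomorphism $\B(G)\cong\Hcb(G,\R)$. If $M$ is a normal subgroup of $G$, then $G$ acts on $\B(M)$ by $(g\cdot c)(m,m')=c(g^{-1}mg,g^{-1}m'g)$, and $M$ acts trivially. By \cite{GW78} and \cite[Lemma 6.1]{BM99} we have the following.

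\begin{proposition}\label{Proposition:simple}
Let $S$ be a connected simple Lie group with trivial center. Then $\B(S)$ has dimension $1$ if the Lie algebra of $S$ is Hermitian, and it is zero otherwise.
\end{proposition}

For $S=\PSL_2(\R)$ a generator is the bounded Euler class. Up to a scalar, it is represented by the signed area of the triangle with vertices $o,go,gho$ in the hyperbolic plane.

\begin{lemma}\label{Lemma:estimates}
Let $c$ be a bounded homogeneous cocycle on a group $G$, let $K$ be a normal subgroup of $G$, and set $\varepsilon=\|c|_K\|$.
\begin{enumerate}
\item If $g'\in gK$ and $h'\in hK$, then $|c(g',h')-c(g,h)|\leq4\varepsilon$.
\item If $G/K$ is amenable as a discrete group, then $\|c\|\leq16\varepsilon$.
\item If $G_1,G_2$ are subgroups of $G$ that centralize each other, then $c(g_1g_2,h_1h_2)=c(g_1,h_1)+c(g_2,h_2)$ for $g_j,h_j\in G_j$.
\end{enumerate}
\end{lemma}

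\begin{proof}
(1) Let $x,u\in E_c$, with $u$ lying over $K$. We have $(xu)^n=x^nu_1\cdots u_n$, where the $u_j$ are conjugates of $u$ and hence lie over $K$. Thus $n|\varphi(xu)-\varphi(x)-\varphi(u)|\leq\|c\|+(n-1)\varepsilon$ for every $n\geq1$, and so
\[
|\varphi(xu)-\varphi(x)-\varphi(u)|\leq\varepsilon.
\]
Choose $x,y,xu,yv$ over $g,h,g',h'$, with $u,v$ over $K$. Applying this inequality to $xu$, to $yv$, and twice to $xuyv=xy(y^{-1}uy)v$ gives the conclusion.

(2) Choose a representative $r(t)$ of each coset $t\in G/K$, and let $b(g)$ be the value of a fixed left-invariant mean on the function $t\mapsto c(g,r(t))$. In the identity
\[
c(g,h)=c(g,hr(t))+c(h,r(t))-c(gh,r(t)),
\]
the first term on the right is within $4\varepsilon$ of $c(g,r(ht))$ by (1). Taking means gives $\|c-\delta b\|\leq4\varepsilon$. As $c=(c-\delta b)^{\mathrm h}$, we conclude by Lemma \ref{Lemma:homogenization}.

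(3) If $x$ lies over $G_1$ and $y$ over $G_2$, then $xyx^{-1}$ and $y$ have the same image in $G$ and the same value of $\varphi$, so they are equal. The claim now follows from the additivity of $\varphi$ on commuting elements.
\end{proof}

\begin{corollary}\label{Corollary:injective}
Let $H$ be a normal subgroup of a topological group $G$. Suppose that every identity neighborhood contains a normal subgroup $K$ of $G$ such that $G/KH$ is amenable as a discrete group. Then the restriction map $\B(G)\to\B(H)$ is injective.
\end{corollary}

\begin{proof}
If $c|_H=0$, then $\|c|_{KH}\|=\|c|_K\|$ by Lemma \ref{Lemma:estimates}(1), and so $\|c\|\leq16\|c|_K\|$ by Lemma \ref{Lemma:estimates}(2). Since $c$ is continuous and $c(1,1)=0$, the right-hand side can be made arbitrarily small.
\end{proof}

We also need the usual transfer; compare \cite[Section 8.6]{Mon01}. If $G$ acts linearly on a vector space $V$, a \emph{normalized cocycle} with values in $V$ is a function $\gamma:G\times G\to V$ such that $\gamma(1,g)=\gamma(g,1)=0$ and
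\[
\gamma(g,h)+\gamma(gh,k)=\gamma(g,hk)+g\gamma(h,k).
\]

\begin{lemma}\label{Lemma:transfer}
Let $G'$ be an open normal subgroup of finite index of a topological group $G$, and let $V$ be a finite-dimensional representation of $G/G'$ with an invariant norm. Then every $G$-invariant element $c$ of $\B(G')\otimes V$ extends to a continuous normalized cocycle $\gamma:G\times G\to V$ with $\|\gamma\|\leq\|c\|$.
\end{lemma}

\begin{proof}
Set $f(x_0,x_1,x_2)=c(x_0^{-1}x_1,x_1^{-1}x_2)$ for $x_j\in G'$. Choosing coset representatives, we find a continuous map $r:G\to G'$ such that $r(g'x)=g'r(x)$ for $g'\in G'$. Define
\[
F(x_0,x_1,x_2)=\frac1{[G:G']}\sum_{tG'\in G/G'}t\,f\big(r(t^{-1}x_0),r(t^{-1}x_1),r(t^{-1}x_2)\big).
\]
Each summand depends only on the coset $tG'$. Hence $F$ is $G$-equivariant, and $\gamma(g,h)=F(1,g,gh)$ is a continuous normalized cocycle with $\|\gamma\|\leq\|c\|$. If all the $x_j$ are in $G'$, then $r(t^{-1}x_j)=t^{-1}x_js$ where $s=tr(t^{-1})\in tG'$. By the invariance of $c$ under $s$, each summand is then equal to $f(x_0,x_1,x_2)$.
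\end{proof}

\section{Bounded cohomology of pro-Lie groups}\label{Section:cohomology}

\subsection{Connected pro-Lie groups}

Let $G$ be a connected pro-Lie group. A closed ideal of $\Lie(G)$ is the intersection of the preimages of its images in the algebras $\Lie(G/K)$, so it is invariant under $G$. For $i\in I(G)$, let $S_i$ be the adjoint group of $\Lie(G)/i$. The action of $G$ on $\Lie(G)/i$ defines a continuous homomorphism $p_i:G\to S_i$.

\begin{theorem}\label{Theorem:B-connected}
For a connected pro-Lie group $G$, the map $(c_i)\mapsto\sum_ip_i^*c_i$ is an isometric isomorphism from the $\ell^1$-sum of the spaces $\B(S_i)$, for $i\in I(G)$, onto $\B(G)$. Thus, $\Hcb(G,\R)$ is isomorphic to the $\ell^1$-space on the set of Hermitian simple factors of $G$.
\end{theorem}

\begin{proof}
The series converges uniformly, so the map is well defined and has norm at most $1$. Fix a Levi decomposition of $\Lie(G)$, and let $R$ be the normal subgroup of $G$ generated by $\exp\mathfrak r$. Since $\mathfrak r$ is invariant, $R$ is generated by $\exp\mathfrak r$ as a group, and its image in each $G/K$ is solvable. Hence $\B(R)=0$ by Corollary \ref{Corollary:injective}, applied with $H$ trivial.

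Let $\widetilde S_i$ be the universal cover of $S_i$. The maps $\mathfrak s_i\to\Lie(G/K)$ integrate to compatible homomorphisms $\widetilde S_i\to G/K$, and hence to a continuous homomorphism $j_i:\widetilde S_i\to G$. The subgroups $G_i=j_i(\widetilde S_i)$ centralize each other, as they do so in every $G/K$. The map $p_ij_i$ is the covering map, while $p_i$ is trivial on $R$ and on $G_k$ for $k\neq i$. The subgroup $D$ generated by $R$ and the $G_i$ maps onto each of the connected Lie groups $G/K$, because the images of $\mathfrak r$ and of the $\mathfrak s_i$ span $\Lie(G/K)$. Hence $D$ is dense.

Let $c\in\B(G)$. The cocycle $j_i^*c$ vanishes on the center of $\widetilde S_i$, which is abelian. By Lemma \ref{Lemma:estimates}(1) it descends to some $c_i\in\B(S_i)$. Since $c|_R=0$, parts (1) and (3) of Lemma \ref{Lemma:estimates} give
\begin{equation}\label{Equation:sum}
c(g,h)=\sum_ic_i(p_i(g),p_i(h))\qquad\text{for }g,h\in D,
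\end{equation}
where only finitely many terms are nonzero. The range of each $c_i$ is symmetric about $0$. Given a finite set $F\subseteq I(G)$, we can thus choose $g,h$ in the subgroup generated by the $G_i$ with $i\in F$ so that the right-hand side is arbitrarily close to $\sum_{i\in F}\|c_i\|$. This shows that $\sum_i\|c_i\|\leq\|c\|$. Both sides of \eqref{Equation:sum} are therefore continuous on $G\times G$, and they agree everywhere. The $c_i$ in such an expansion are unique, as one sees by pulling back along $j_i$.
\end{proof}

The \emph{support} of $c\in\B(G)$ is the set of $i\in I(G)$ such that $c_i\neq0$.

\subsection{Almost connected pro-Lie groups}

In the remainder of this section, $Q$ is an almost connected pro-Lie group. We have $I(Q)=I(Q_0)$, and an element $q\in Q$ maps the summand of $\B(Q_0)$ indexed by $i$ onto the one indexed by $\Ad(q)i$.

\begin{theorem}\label{Theorem:B-almost-connected}
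Restriction is an isomorphism from $\B(Q)$ onto the space $\B(Q_0)^Q$ of $Q$-invariant elements of $\B(Q_0)$.
\end{theorem}

\begin{proof}
For $K\in\cN(Q)$ the group $Q/KQ_0$ is finite, so restriction is injective by Corollary \ref{Corollary:injective}.

Let $c=\sum_ip_i^*c_i$ be $Q$-invariant. For an orbit $O$ of $Q$ on $I(Q)$, the element $c_O=\sum_{i\in O}p_i^*c_i$ is $Q$-invariant as well. As $O$ is finite, there is $K\in\cN(Q)$ with $\Lie(K)\subseteq i$ for all $i\in O$. Then $c_O$ is the pullback, along the surjection $Q_0\to(Q/K)_0$, of a $Q/K$-invariant element of $\B((Q/K)_0)$ of the same norm. We extend this element to $Q/K$ by Lemma \ref{Lemma:transfer}, homogenize, and pull back to $Q$. This gives $\tilde c_O\in\B(Q)$ extending $c_O$, with $\|\tilde c_O\|\leq4\|c_O\|$. Since $\sum_O\|c_O\|=\|c\|$, the series $\sum_O\tilde c_O$ converges to an extension of $c$.
\end{proof}

\begin{lemma}\label{Lemma:co-Lie}
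Let $M\in\cN(Q)$, and let $I_M$ be the set of $i\in I(Q)$ that do not contain $\Lie(M)$, which is cofinite and $Q$-invariant.
\begin{enumerate}
\item The restriction map $\B(M)\to\B(M_0)$ is injective.
\item The restriction map $\B(Q_0)\to\B(M_0)$ annihilates the elements supported outside $I_M$, and it maps the space of elements supported in $I_M$ bijectively onto $\B(M_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\in\cN(Q)$ be contained in $M$. Then $M/KM_0$ is the component group of $M/K$. It is a discrete normal subgroup of the Lie group $(Q/K)/(M/K)_0$, which has finitely many components. Its intersection with the identity component is central in that component, so $M/KM_0$ is virtually abelian. We conclude by Corollary \ref{Corollary:injective}.

(2) Fix a Levi decomposition of $\Lie(Q)$. In $\Lie(Q/M)$, the image of $\mathfrak r$ is a solvable ideal and the image of $\prod_i\mathfrak s_i$ is semisimple, so these images intersect trivially. Therefore
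\[
\Lie(M_0)=\Lie(M)=(\Lie(M)\cap\mathfrak r)\rtimes\prod_{i\in I_M}\mathfrak s_i.
\]
Every element of $\cN(M_0)$ contains $M_0\cap K$ for some $K\in\cN(Q)$, so this is a Levi decomposition of $\Lie(M_0)$. The corresponding homomorphisms $M_0\to S_i$ are the restrictions of the $p_i$ for $i\in I_M$, while $p_i$ is trivial on $M_0$ for $i\notin I_M$. The claim follows from Theorem \ref{Theorem:B-connected} applied to $M_0$.
\end{proof}

\subsection{Germs of bounded classes}

\begin{definition}
The space of \emph{germs of bounded classes} of $Q$ is the vector space
\[
\cH(Q):=\operatorname*{colim}_{M\in\cN(Q)}\Hcb(M,\R)\cong\operatorname*{colim}_{M\in\cN(Q)}\B(M),
\]
where the colimit is taken along the restriction maps. The group $Q$ acts on $\cH(Q)$ by conjugation. A continuous bounded cocycle $c$ on a subgroup of $Q$ containing an element of $\cN(Q)$ has a \emph{germ} $[c]\in\cH(Q)$.
\end{definition}

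Let $\B(Q_0)_{\mathrm{op}}$ be the space of elements of $\B(Q_0)$ that are fixed by an open subgroup of $Q$, and let $\B(Q_0)_{\mathrm{fin}}$ be the space of elements with finite support. An element with finite support is fixed by $KQ_0$ for a sufficiently small $K\in\cN(Q)$, so $\B(Q_0)_{\mathrm{fin}}\subseteq\B(Q_0)_{\mathrm{op}}$.

\begin{theorem}\label{Theorem:germs}
Every element of $\cH(Q)$ is the germ of an element of $\B(Q')$ for some open normal subgroup $Q'$ of $Q$. Furthermore, there is a $Q$-equivariant isomorphism
\[
\cH(Q)\cong\B(Q_0)_{\mathrm{op}}/\B(Q_0)_{\mathrm{fin}}.
\]
\end{theorem}

\begin{proof}
An open subgroup $Q'$ of $Q$ is an almost connected pro-Lie group with identity component $Q_0$. If $Q'$ fixes $v\in\B(Q_0)$, then $v$ has a unique extension $\tilde v\in\B(Q')$ by Theorem \ref{Theorem:B-almost-connected}. By uniqueness, $v\mapsto[\tilde v]$ is a well-defined equivariant linear map $\B(Q_0)_{\mathrm{op}}\to\cH(Q)$. For $M\in\cN(Q)$ contained in $Q'$, Lemma \ref{Lemma:co-Lie} shows that $\tilde v|_M=0$ if and only if the support of $v$ is disjoint from $I_M$. The sets $I_M$ are cofinite, and each finite subset of $I(Q)$ is disjoint from $I_M$ when $M$ is small. Hence the kernel of the map is $\B(Q_0)_{\mathrm{fin}}$.

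Now let $M\in\cN(Q)$ and $c\in\B(M)$. There is a unique $v\in\B(Q_0)$ supported in $I_M$ such that $v|_{M_0}=c|_{M_0}$. Since $c|_{M_0}$ and $I_M$ are $M$-invariant, so is $v$. Thus $v$ is fixed by the open normal subgroup $MQ_0$. Its extension $\tilde v\in\B(MQ_0)$ agrees with $c$ on $M_0$, and hence on $M$ by Lemma \ref{Lemma:co-Lie}(1). This proves surjectivity, as well as the first assertion.
\end{proof}

\begin{corollary}\label{Corollary:germs}
We have $\cH(Q)=0$ if and only if $\Hcb(Q',\R)$ is finite-dimensional for every open subgroup $Q'$ of $Q$. If $Q$ is connected and $J$ is its set of Hermitian simple factors, then $\cH(Q)\cong\ell^1(J)/\R^{(J)}$, with trivial action of $Q$.
\end{corollary}

\begin{proof}
The space $\Hcb(Q',\R)\cong\B(Q_0)^{Q'}$ is the $\ell^1$-sum, over the orbits $O$ of $Q'$ on $I(Q)$, of the spaces of invariant elements supported in $O$. The orbits are finite, and these spaces are finite-dimensional. Hence $\B(Q_0)^{Q'}$ is finite-dimensional if and only if it is contained in $\B(Q_0)_{\mathrm{fin}}$. Both assertions now follow from Theorems \ref{Theorem:germs} and \ref{Theorem:B-connected}.
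\end{proof}

\section{Extensions of pro-Lie groups}\label{Section:extensions}

\subsection{An extension that is not pro-Lie}

We begin with the counterexample, which does not depend on Section \ref{Section:cohomology}. Let $S$ be a topological group and let $c\in\B(S)$ be nonzero. The uniformly convergent series
\[
C(g,h)=\sum_{n\in\omega}2^{-n}c(g_n,h_n)
\]
defines an element of $\B(S^{\omega})$. We regard $\T$ as the unit circle in $\mathbb C$, and let $G_C$ be the space $\T\times S^{\omega}$ with the product
\[
(z,g)(w,h)=\big(zwe^{2\pi iC(g,h)},gh\big).
\]
This is a central extension of $S^{\omega}$ by $\T$. The next proof uses an argument with Hilbert--Schmidt operators that is familiar from the theory of property (T).

\begin{lemma}\label{Lemma:unitary}
Every continuous unitary representation $\rho$ of $G_C$ is trivial on $\T$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subrepresentation, we can assume that $z\in\T$ acts as the scalar $z^k$ for some $k\neq0$. Setting $U(g)=\rho(1,g)$, we have $U(g)U(h)=e^{2\pi ikC(g,h)}U(gh)$. Fix a unit vector $\xi$. By continuity, for large $n$ the subgroup $M=\{g\in S^{\omega}:g_0=\cdots=g_n=1\}$ satisfies
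\[
\|U(g)\xi-\xi\|<1/10\quad\text{and}\quad|kC(g,h)|<1/2\qquad\text{for }g,h\in M.
\]

Conjugation by $U(g)$ defines a unitary representation of $M$ on the Hilbert--Schmidt operators. It moves the orthogonal projection $P$ onto $\mathbb C\xi$ by at most $1/5$. The element $A$ of least norm in the closed convex hull of the orbit of $P$ is therefore a self-adjoint operator that commutes with $U(M)$ and satisfies $\|A-P\|\leq1/5$. Its largest eigenvalue is simple and at least $4/5$. Let $\eta$ be a corresponding unit eigenvector. Then $U(g)\eta=\chi(g)\eta$ for some function $\chi:M\to\T$, and $|\langle\eta,\xi\rangle|^2=\langle P\eta,\eta\rangle\geq3/5$. Since
\[
|\chi(g)-1|\,|\langle\eta,\xi\rangle|=|\langle\eta,U(g)^{*}\xi-\xi\rangle|<1/10,
\]
we have $|\chi(g)-1|<1/5$. Thus $\chi=e^{2\pi ib}$ for a real function $b$ with $\|b\|\leq1/20$.

On $M\times M$, the function $kC-\delta b$ has integer values and absolute value less than $1$, so it is zero. As $C$ is homogeneous, Lemma \ref{Lemma:homogenization} gives $C|_M=0$. This is a contradiction, because $C$ restricts to a nonzero multiple of $c$ on each factor.
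\end{proof}

\begin{theorem}\label{Theorem:example}
There is a connected Polish central extension of $\PSL_2(\R)^{\omega}$ by $\T$ that is not pro-Lie, and whose continuous unitary representations do not separate points.
\end{theorem}

\begin{proof}
By Proposition \ref{Proposition:simple}, we can form $G_C$ with $S=\PSL_2(\R)$. The points of a pro-Lie group are separated by the regular representations of its Lie quotients, so $G_C$ is not pro-Lie by Lemma \ref{Lemma:unitary}.
\end{proof}

\begin{corollary}
The class of Polish groups isomorphic to isometry groups of locally compact Polish metric spaces is not closed under central extensions by $\T$.
\end{corollary}

\begin{proof}
By \cite[Chapter 6]{GK03}, this class consists of the closed subgroups of the products $\prod_n(S_\infty\ltimes L_n^{\omega})$, where the $L_n$ are locally compact Polish groups. It contains $\T$ and $\PSL_2(\R)^{\omega}$. Such a product has a faithful continuous unitary representation on $\bigoplus_n\ell^2(\omega,L^2(L_n))$, so the group of Theorem \ref{Theorem:example} is not in the class.
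\end{proof}

\begin{remark}
One can also take for $S$ a countable dense subgroup of $\PSL_2(\R)$ with the discrete topology. This gives a central extension by $\T$ of a product of countable groups that splits over no open subgroup. In contrast, \emph{abelian} Polish extensions of this kind always split \cite[Section 3.3]{CCL24}.
\end{remark}

\subsection{The obstruction}\label{Subsection:obstruction}

From now on, $Q$ and $N$ are almost connected pro-Lie groups, and $G$ is an extension of $Q$ by $N$. The group $G$ acts on $\Lie(N)$ and $\Lie(N)'$ by conjugation, and on $\cH(Q)$ through $\pi$. This subsection is devoted to the following theorem.

\begin{theorem}\label{Theorem:obstruction}
There is a canonical $G$-equivariant linear map $\ob_G:\Lie(N)'\to\cH(Q)$ such that $G$ is pro-Lie if and only if $\ob_G=0$.
\end{theorem}

By Lemma \ref{Lemma:extensions}(1) the group $G$ is complete, so the only issue is whether $\cN(G)$ has arbitrarily small elements. The first lemma will reduce the problem to the case when $N$ is a Lie group.

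\begin{lemma}\label{Lemma:invariant}
Every $H\in\cN(N)$ contains an element of $\cN(N)$ that is normal in $G$.
\end{lemma}

\begin{proof}
For $U\subseteq G$, set $H_U=\bigcap_{u\in U}uHu^{-1}$. This is a closed normal subgroup of $N$. We first show that $H_U\in\cN(N)$ for all sufficiently small identity neighborhoods $U$. Choose an identity neighborhood $W$ in $G$ such that every subgroup of $N$ contained in $W$ is contained in $H$. If $U^{-1}UU\subseteq W$ and $K\in\cN(N)$ is contained in $U$, then $u^{-1}Ku\subseteq H$ for all $u\in U$. Hence $K\subseteq H_U$, and $H_U\in\cN(N)$.

Among the identity neighborhoods $U$ with $H_U\in\cN(N)$, choose one that minimizes $\dim N/H_U$, and set $P=H_U$. Let $V$ be an identity neighborhood with $VV\subseteq U$. Then $P\subseteq H_V$, and $H_V/P$ is a discrete subgroup of $N/P$ by minimality. For $v\in V$ we have $v^{-1}Pv=H_{v^{-1}U}\subseteq H_V$.

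Fix $x\in P$, and consider the closed set $A=\{g\in G:g^{-1}xg\in P\}$. If $g\in A$, then $v\mapsto v^{-1}(g^{-1}xg)vP$ is a continuous map from $V$ to the discrete group $H_V/P$. It is thus trivial near $1$, which shows that $A$ is open. Since $AN=A$, the set $\pi(A)$ is clopen in $Q$, and hence it contains $Q_0$. As $x\in P$ was arbitrary, the group $G^0=\pi^{-1}(Q_0)$ normalizes $P$.

By the first paragraph, there is an identity neighborhood $U'$ with $P_{U'}\in\cN(N)$. Since $G/G^0\cong Q/Q_0$ is compact, there are $g_1,\dots,g_n\in G$ such that $G=\bigcup_jg_jU'G^0$. Therefore $P_G=\bigcap_jg_jP_{U'}g_j^{-1}$ belongs to $\cN(N)$. It is normal in $G$ and contained in $H$.
\end{proof}

To \emph{shrink} $M\in\cN(Q)$ means to replace it with a smaller element of $\cN(Q)$. By shrinking $M$, one can make a continuous function on $M$ or $M\times M$ take all its values in a prescribed neighborhood of its value at the identity.

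\begin{lemma}\label{Lemma:local}
Let $f:D\to A$ be a continuous homomorphism of Lie groups such that the image of $\Lie(f)$ is an ideal of $\Lie(A)$. Let $M\in\cN(Q)$, and let $\alpha:M\to A$ and $\beta:M\times M\to D$ be continuous functions such that $\alpha(1)=1$, $\beta(1,1)=1$, and
\[
\alpha(m)\alpha(m')=f(\beta(m,m'))\,\alpha(mm').
\]
Then, after shrinking $M$, there is a continuous function $\nu:M\to D$ with $\nu(1)=1$ and $\alpha=f\circ\nu$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the image of $\Lie(f)$. Choose a Lie group $A'$ with Lie algebra $\Lie(A)/\mathfrak d$, and a local homomorphism $\theta$ from $A$ to $A'$ whose differential is the quotient map. Then $\theta\circ f$ is trivial near $1$. After shrinking $M$, the function $\theta\circ\alpha$ is therefore a homomorphism, defined on all of $M$, with values in an identity neighborhood that contains no nontrivial subgroup. Hence $\alpha(M)\subseteq\theta^{-1}(1)$.

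Near $1$, the set $\theta^{-1}(1)$ is a submanifold with tangent space $\mathfrak d$. Let $E$ be a linear complement of the kernel of $\Lie(f)$. By the inverse function theorem, $f\circ\exp$ maps a neighborhood of $0$ in $E$ homeomorphically onto a neighborhood of $1$ in $\theta^{-1}(1)$. Shrinking $M$ once more, we can thus lift $\alpha$ to $E$, and we let $\nu$ be the exponential of the lift.
\end{proof}

In the next three lemmas \emph{we assume that $N$ is a Lie group}, and we write $\mathfrak z$ for the center of $\Lie(N)$, which is the Lie algebra of $Z(N_0)$. An \emph{adapted section} is a continuous function $\sigma:M\to G$, where $M\in\cN(Q)$, such that $\pi\sigma=\mathrm{id}_M$, $\sigma(1)=1$, and $\sigma(M)$ centralizes $N_0$.

\begin{lemma}\label{Lemma:adapted}
Adapted sections exist.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma:extensions}(2), there is a continuous section $\sigma_0$ on some $M\in\cN(Q)$, and we can assume $\sigma_0(1)=1$. Conjugation gives a continuous homomorphism $\Ad:G\to\mathrm{Aut}(\Lie(N))$, and the inner derivations form an ideal in the Lie algebra of $\mathrm{Aut}(\Lie(N))$. We apply Lemma \ref{Lemma:local} to $f=\Ad|_N$, $\alpha=\Ad\circ\sigma_0$, and $\beta(m,m')=\sigma_0(m)\sigma_0(m')\sigma_0(mm')^{-1}$. For the resulting $\nu:M\to N$, the elements $\sigma(m)=\nu(m)^{-1}\sigma_0(m)$ act trivially on $\Lie(N)$, so they centralize $N_0$.
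\end{proof}

Let $\sigma$ be an adapted section. After shrinking $M$, the elements $\sigma(m)\sigma(m')\sigma(mm')^{-1}$ lie in a small identity neighborhood of $Z(N_0)$. We can thus write
\begin{equation}\label{Equation:cocycle}
\sigma(m)\sigma(m')=\exp(c_\sigma(m,m'))\,\sigma(mm'),
\end{equation}
where $c_\sigma:M\times M\to\mathfrak z$ is continuous and $c_\sigma(1,1)=0$. These conditions determine $c_\sigma$ near $(1,1)$. Since $\sigma(M)$ centralizes $\exp\mathfrak z$, associativity gives the cocycle identity modulo the discrete kernel of $\exp|_{\mathfrak z}$. After shrinking $M$ again, $c_\sigma$ is therefore a bounded cocycle. We define
\[
\ob_G(\lambda)=[\lambda\circ c_\sigma]\in\cH(Q)\qquad\text{for }\lambda\in\Lie(N)'.
\]
For $g\in G$ and $q=\pi(g)$, we also set $\sigma^g(m)=g\sigma(q^{-1}mq)g^{-1}$. This defines an action of $G$ on the set of adapted sections with domain $M$.

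\begin{lemma}\label{Lemma:well-defined}
The map $\ob_G$ is independent of $\sigma$, and it is $G$-equivariant.
\end{lemma}

\begin{proof}
Let $\sigma'$ be another adapted section. On a small $M$ the function $m\mapsto\sigma'(m)\sigma(m)^{-1}$ takes values near $1$ in $Z(N_0)$, so it is equal to $\exp\circ\,b$ for a continuous bounded $b:M\to\mathfrak z$ with $b(1)=0$. Then $c_{\sigma'}=c_\sigma+\delta b$ near $(1,1)$, which proves independence. Near $(1,1)$ we also have $c_{\sigma^g}(m,m')=\Ad(g)c_\sigma(q^{-1}mq,q^{-1}m'q)$. Computing $\ob_G$ from $\sigma^g$ thus gives $\ob_G(\lambda)=q\cdot\ob_G(\lambda\circ\Ad(g))$, which is equivariance.
\end{proof}

\begin{lemma}\label{Lemma:Lie-kernel}
The group $G$ is pro-Lie if and only if $\ob_G=0$.
\end{lemma}

\begin{proof}
Fix an adapted section $\sigma:M\to G$ as in \eqref{Equation:cocycle}.

Suppose that $G$ is pro-Lie. As $N$ has no small subgroups, there is $K\in\cN(G)$ with $K\cap N=\{1\}$. Let $\rho:G\to G/K$ be the quotient map, and let $A$ be the centralizer of $\rho(N_0)$ in $G/K$. The homomorphism $f=\rho\circ\exp:\mathfrak z\to A$ has central image, and it is injective near $0$. We apply Lemma \ref{Lemma:local} with $\alpha=\rho\sigma$ and $\beta=c_\sigma$, and obtain a continuous $b:M\to\mathfrak z$ with $b(1)=0$ and $\rho\sigma=f\circ b$. By \eqref{Equation:cocycle}, the function $c_\sigma-\delta b$ takes values in the kernel of $f$. After shrinking $M$, we have that $b$ is bounded and $c_\sigma=\delta b$. Hence $\ob_G=0$.

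Conversely, suppose that $\ob_G=0$. After shrinking $M$, we have $c_\sigma=\delta b$ for a continuous $b:M\to\mathfrak z$, and necessarily $b(1)=0$. Then $\tau(m)=\exp(-b(m))\sigma(m)$ defines an adapted section that is a \emph{homomorphism}. We claim that, after shrinking $M$, we have $\tau^g=\tau$ for all $g\in G$.

Choose an identity neighborhood $W$ in $G$ such that $W\cap N$ is contained in $N_0$ and contains no nontrivial subgroup. Set $d_g(m)=\tau^g(m)\tau(m)^{-1}\in N$. Suppose that $M'$ is a subgroup of $M$ with $d_g(M')\subseteq W$. As $\tau(M)$ centralizes $N_0$, we have
\[
d_g(mm')=d_g(m)\,\tau(m)d_g(m')\tau(m)^{-1}=d_g(m)d_g(m')\qquad\text{for }m,m'\in M'.
\]
Thus $d_g(M')$ is a subgroup contained in $W\cap N$, and so $\tau^g=\tau$ on $M'$.

Now choose a symmetric identity neighborhood $V$ with $V^4\subseteq W$, and shrink $M$ so that $\tau(M)\subseteq V$. For $g\in V$ we have $d_g(M)\subseteq W$, whence $\tau^g=\tau$. The stabilizer of $\tau$ is thus open, and it has finite index by Lemma \ref{Lemma:extensions}(4). Consequently there are only finitely many distinct functions $d_g$. By continuity, we can shrink $M$ so that all of them take values in $W$. This proves the claim.

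It follows that $\tau(M')$ is normal in $G$ for every $M'\in\cN(Q)$ contained in $M$. The map $(n,m)\mapsto n\tau(m)$ is a homeomorphism from $N\times M'$ onto the closed subgroup $\pi^{-1}(M')$. Hence $\tau(M')$ is closed, and $G/\tau(M')$ is an extension of $Q/M'$ by $N$. By Lemma \ref{Lemma:extensions}(3), we have $\tau(M')\in\cN(G)$. Since $\tau$ is continuous, these subgroups are arbitrarily small, and $G$ is pro-Lie.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:obstruction}]
We now let $N$ be an arbitrary almost connected pro-Lie group. Let $\cN_G(N)$ be the set of $H\in\cN(N)$ that are normal in $G$. By Lemma \ref{Lemma:invariant}, $\Lie(N)'$ is the directed union of the spaces $\Lie(N/H)'$ for $H\in\cN_G(N)$. For such an $H$, the group $G/H$ is an extension of $Q$ by the almost connected Lie group $N/H$.

If $H'\subseteq H$ are in $\cN_G(N)$, then $(N/H')_0$ maps onto $(N/H)_0$. Hence an adapted section for $G/H'$ projects to an adapted section for $G/H$, and the cocycle of the former projects to the cocycle of the latter. The maps $\ob_{G/H}$ are therefore compatible, and they define a $G$-equivariant linear map $\ob_G:\Lie(N)'\to\cH(Q)$. By Lemma \ref{Lemma:Lie-kernel}, we have $\ob_G=0$ if and only if $G/H$ is pro-Lie for every $H\in\cN_G(N)$.

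If $G$ is pro-Lie, then so are the complete groups $G/H$, by Proposition \ref{Proposition:HM}(1). Conversely, suppose that all the $G/H$ are pro-Lie, and let $V$ be an identity neighborhood in $G$. Choose $H\in\cN_G(N)$ contained in $V$, and an element of $\cN(G/H)$ contained in the image of $V$. Its preimage in $G$ belongs to $\cN(G)$ and is contained in $VV$. Thus $G$ is pro-Lie.
\end{proof}

\subsection{Twisting an extension}

The Lie algebra $\Lie(Z(N))$ consists of the elements of $\Lie(N)$ fixed by $N$. The action of $G$ on it factors through $Q$, and $\exp:\Lie(Z(N))\to Z(N)$ is a continuous equivariant homomorphism. Given a continuous normalized cocycle $\gamma:Q\times Q\to\Lie(Z(N))$, we let $G^\gamma$ be the topological space $G$ with the product
\[
g*h=\exp\big(\gamma(\pi(g),\pi(h))\big)\,gh.
\]
This product is associative by the cocycle identity, and the inverse of $g$ is $g^{-1}\exp(-\gamma(\pi(g),\pi(g)^{-1}))$. Thus $G^\gamma$ is a topological group. Products in which one factor lies in $N$ are unchanged. Hence $G^\gamma$ is again an extension of $Q$ by $N$, with the same conjugation action on $N$.

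\begin{lemma}\label{Lemma:transpose}
Let $f:\Lie(N)'\to\cH(Q)$ be a $G$-equivariant linear map with image $W$, and let $W^*$ be the algebraic dual of $W$ with the topology of pointwise convergence. Then the transpose $f^*:W^*\to\Lie(N)$ is continuous, injective, and equivariant, and it takes values in $\Lie(Z(N))$.
\end{lemma}

\begin{proof}
The first three properties hold because $\Lie(N)$ is the algebraic dual of $\Lie(N)'$ and $f$ maps onto $W$. The last one follows from equivariance, as $N$ acts trivially on $W$.
\end{proof}

\begin{proposition}\label{Proposition:realization}
For every $G$-equivariant linear map $f:\Lie(N)'\to\cH(Q)$ there is a continuous normalized cocycle $\gamma:Q\times Q\to\Lie(Z(N))$ such that $\ob_{G^\gamma}=\ob_G+f$.
\end{proposition}

\begin{proof}
Let $W$ be the image of $f$. By Theorem \ref{Theorem:germs}, each element of $W$ is fixed by an open normal subgroup of $Q$, which has finite index. By Maschke's theorem, $W$ is a sum, and hence a direct sum $\bigoplus_jW_j$, of irreducible finite-dimensional subrepresentations.

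By Theorem \ref{Theorem:germs} again, for each $j$ there is an open normal subgroup $Q_j$ of $Q$ such that $W_j$ is contained in the image of the germ map $\B(Q_j)\to\cH(Q)$. Averaging a linear lift over the finite group $Q/Q_j$ gives an equivariant linear lift $\ell_j:W_j\to\B(Q_j)$. We regard $\ell_j$ as an invariant element of $\B(Q_j)\otimes W_j^*$, and extend it by Lemma \ref{Lemma:transfer} to a continuous normalized cocycle $\gamma_j:Q\times Q\to W_j^*$. Together, the $\gamma_j$ form a continuous normalized cocycle with values in $\prod_jW_j^*=W^*$. Let $\gamma$ be its composition with $f^*$, which takes values in $\Lie(Z(N))$ by Lemma \ref{Lemma:transpose}.

Let $\lambda\in\Lie(N)'$, and write $f(\lambda)$ as a finite sum $\sum_jw_j$ with $w_j\in W_j$. On the intersection of the corresponding subgroups $Q_j$ we have $\lambda\circ\gamma=\sum_j\ell_j(w_j)$. Hence $[\lambda\circ\gamma]=f(\lambda)$.

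Finally, choose $H\in\cN_G(N)$ such that $\lambda\in\Lie(N/H)'$. An adapted section $\sigma$ for $G/H$ is also an adapted section for $G^\gamma/H$. By \eqref{Equation:cocycle}, its cocycle for the new product is the sum of $c_\sigma$ and the image of $\gamma$ in $\Lie(N/H)$. Therefore $\ob_{G^\gamma}(\lambda)=\ob_G(\lambda)+f(\lambda)$.
\end{proof}

\begin{theorem}\label{Theorem:twist}
Let $G$ be an extension of an almost connected pro-Lie group $Q$ by an almost connected pro-Lie group $N$. Then there is a continuous normalized cocycle $\gamma:Q\times Q\to\Lie(Z(N))$ such that $G^\gamma$ is an almost connected pro-Lie group. In particular, $G$ is homeomorphic to $\R^J\times C$ for some set $J$ and some compact group $C$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{Proposition:realization} with $f=-\ob_G$. Then $G^\gamma$ is pro-Lie by Theorem \ref{Theorem:obstruction}, and its Lie quotients have finitely many components by Lemma \ref{Lemma:extensions}(4). As $G$ and $G^\gamma$ have the same underlying space, both conclusions follow from Proposition \ref{Proposition:almost-connected}.
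\end{proof}

\subsection{The three-space problem}

We can now characterize the quotients over which the extension theorem holds.

\begin{theorem}\label{Theorem:quotients}
For an almost connected pro-Lie group $Q$, the following conditions are equivalent:
\begin{enumerate}
\item every extension of $Q$ by an almost connected pro-Lie group is pro-Lie;
\item every extension of $Q$ by a finite-dimensional torus is pro-Lie;
\item $\cH(Q)=0$;
\item $\Hcb(Q',\R)$ is finite-dimensional for every open subgroup $Q'$ of $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, (3)$\Rightarrow$(1) follows from Theorem \ref{Theorem:obstruction}, and (3)$\Leftrightarrow$(4) is Corollary \ref{Corollary:germs}.

(2)$\Rightarrow$(3) Let $\eta\in\cH(Q)$. By Theorem \ref{Theorem:germs}, it is fixed by an open normal subgroup $Q'$. Set $N=\T^{Q/Q'}$ and $G=N\rtimes Q$, where $Q$ permutes the coordinates. Then $\Lie(N)'$ is the permutation representation with basis $Q/Q'$, and $qQ'\mapsto q\cdot\eta$ defines an equivariant linear map $f:\Lie(N)'\to\cH(Q)$. Let $\gamma$ be given by Proposition \ref{Proposition:realization}. By (2), both $G$ and $G^\gamma$ are pro-Lie. Hence $f=\ob_{G^\gamma}-\ob_G=0$, and $\eta=0$.
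\end{proof}

\begin{theorem}\label{Theorem:pairs}
Let $Q$ be a connected pro-Lie group, and let $N$ be an almost connected pro-Lie group. The following conditions are equivalent:
\begin{enumerate}
\item every extension of $Q$ by $N$ is pro-Lie;
\item $Q$ has only finitely many Hermitian simple factors, or $Z(N)$ is totally disconnected.
\end{enumerate}
The implication \textup{(2)}$\Rightarrow$\textup{(1)} also holds when $Q$ is only almost connected.
\end{theorem}

\begin{proof}
By Proposition \ref{Proposition:HM}(2), the pro-Lie group $Z(N)$ is totally disconnected if and only if $\Lie(Z(N))=0$.

(2)$\Rightarrow$(1) Let $Q$ be almost connected, and let $G$ be an extension of $Q$ by $N$. If $Q$ has finitely many Hermitian simple factors, then $\cH(Q)=0$ by Theorems \ref{Theorem:B-connected} and \ref{Theorem:germs}. If $\Lie(Z(N))=0$, then the image of $\ob_G$ is zero by Lemma \ref{Lemma:transpose}. In both cases $G$ is pro-Lie by Theorem \ref{Theorem:obstruction}.

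(1)$\Rightarrow$(2) Suppose that (2) fails. Choose a nonzero $X\in\Lie(Z(N))$ and, by Corollary \ref{Corollary:germs}, a nonzero $\eta\in\cH(Q)$. The pro-Lie group $G=N\times Q$ fixes both $X$ and $\eta$, so $f(\lambda)=\lambda(X)\eta$ defines a nonzero equivariant map. By Proposition \ref{Proposition:realization}, there is an extension $G^\gamma$ of $Q$ by $N$ with $\ob_{G^\gamma}=f$. It is not pro-Lie by Theorem \ref{Theorem:obstruction}.
\end{proof}

\begin{example}
The conditions of Theorem \ref{Theorem:quotients} hold for compact groups, for connected pro-Lie groups whose Lie quotients are solvable, for products of connected complex Lie groups, and for $\mathrm{SL}_n(\R)^{\omega}$ when $n\geq3$, since none of these groups has a Hermitian simple factor. They fail for $\mathrm{SL}_2(\R)^{\omega}$, $\mathrm{Sp}_{2n}(\R)^{\omega}$, and $\mathrm{SU}(p,q)^{\omega}$ when $n,p,q\geq1$.
\end{example}

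\begin{example}
For disconnected $Q$, the answer is not determined by $Q_0$. Consider $Q=\mathrm{PGL}_2(\R)^{\omega}$. An open subgroup $Q'$ contains all but finitely many of the factors. Each such factor contains an element that reverses the orientation of the hyperbolic plane, and hence acts as $-1$ on the corresponding summand of $\B(Q_0)$. Thus $\Hcb(Q',\R)$ is finite-dimensional by Theorem \ref{Theorem:B-almost-connected}. Every extension of $\mathrm{PGL}_2(\R)^{\omega}$ by an almost connected pro-Lie group is therefore pro-Lie, although this fails for its identity component by Theorem \ref{Theorem:example}.
\end{example}

\begin{thebibliography}{HLM82}

\bibitem[BM99]{BM99} M. Burger and N. Monod, \emph{Bounded cohomology of lattices in higher rank Lie groups}, J. Eur. Math. Soc. \textbf{1} (1999), 199--235.

\bibitem[BM02]{BM02} M. Burger and N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

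\bibitem[Bou95]{Bou95} A. Bouarich, \emph{Suites exactes en cohomologie born\'ee r\'eelle des groupes discrets}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 1355--1359.

\bibitem[Cal09]{Cal09} D. Calegari, \emph{scl}, MSJ Memoirs, vol. 20, Mathematical Society of Japan, Tokyo, 2009.

\bibitem[CCL24]{CCL24} M. Casarosa, A. Codenotti, and M. Lupini, \emph{Homological algebra of pro-Lie Polish abelian groups}, 2024, arXiv:2405.13444.

\bibitem[DH19]{DH19} R. Dahmen and K. H. Hofmann, \emph{On the component factor group $G/G_0$ of a pro-Lie group $G$}, J. Lie Theory \textbf{29} (2019); arXiv:1812.04838.

\bibitem[GK03]{GK03} S. Gao and A. S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003), no. 766.

\bibitem[Gle50]{Gle50} A. M. Gleason, \emph{Spaces with a compact Lie group of transformations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

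\bibitem[Gle51]{Gle51} A. M. Gleason, \emph{The structure of locally compact groups}, Duke Math. J. \textbf{18} (1951), 85--104.

\bibitem[Gl\"o07]{Glo07} H. Gl\"ockner, \emph{Simplified proofs for the pro-Lie group theorem and the one-parameter subgroup lifting lemma}, J. Lie Theory \textbf{17} (2007); arXiv:0709.2371.

\bibitem[GW78]{GW78} A. Guichardet and D. Wigner, \emph{Sur la cohomologie r\'eelle des groupes de Lie simples r\'eels}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 277--292.

\bibitem[HLM82]{HLM82} K. H. Hofmann, J. R. Liukkonen, and M. W. Mislove, \emph{Compact extensions of compactly generated nilpotent groups are pro-Lie}, Proc. Amer. Math. Soc. \textbf{84} (1982), 443--448.

\bibitem[HM07]{HM07} K. H. Hofmann and S. A. Morris, \emph{The Lie theory of connected pro-Lie groups}, EMS Tracts in Mathematics, vol. 2, European Mathematical Society, Z\"urich, 2007.

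\bibitem[HM11]{HM11} K. H. Hofmann and S. A. Morris, \emph{The structure of almost connected pro-Lie groups}, J. Lie Theory \textbf{21} (2011), 347--383.

\bibitem[Iwa49]{Iwa49} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem[LT16]{LT16} A. G. Leiderman and M. G. Tkachenko, \emph{Lattices of homomorphisms and pro-Lie groups}, Topology Appl. \textbf{214} (2016), 1--20; arXiv:1605.05279.

\bibitem[Mon01]{Mon01} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Mathematics, vol. 1758, Springer, Berlin, 2001.

\bibitem[Pal61]{Pal61} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. (2) \textbf{73} (1961), 295--323.

\bibitem[RD81]{RD81} W. Roelcke and S. Dierolf, \emph{Uniform structures on topological groups and their quotients}, McGraw-Hill, New York, 1981.

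\bibitem[Yam53]{Yam53} H. Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. (2) \textbf{58} (1953), 351--365.

\end{thebibliography}

\end{document}
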